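\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Tricritical point and universal phase diagram of an atomic Bose gas near a Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the finite-temperature phase diagram of the Ising transition between the molecular and atomic superfluid phases of a Bose gas with a Feshbach resonance. The calculation is asymptotically exact at weak coupling, for any ratio of the sound velocity to the velocity of the Ising mode. The phase boundary has exactly one tricritical point. Its temperature $T_t$ stands in a universal ratio to the gap $\Delta$ of the atomic superfluid at the zero-temperature transition, and we obtain this ratio as an elementary function of the velocity ratio. In three dimensions $0.110<T_t/\Delta<0.210$. In two dimensions, for a small quartic coupling, $1/8<T_t/\Delta\le 1/6$. The first-order line reaches temperatures far above the gap of the molecular phase. Along it the ordered phase has the larger entropy, so that heating at fixed chemical potential creates the atomic condensate. We also find a large drop of the sound velocity across the transition. For a lattice version of the theory, we prove that the free energy used here is the weak-coupling limit of the exact one.
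\end{abstract}
\maketitle

\section{Introduction}

A Feshbach resonance makes the binding energy of two cold atoms an adjustable parameter, and it has been used to convert an atomic Bose-Einstein condensate into a molecular one.\cite{ZCYC} For bosonic atoms the two condensates are different phases of matter.\cite{RPW,RDS,RWP} Particle conservation is the invariance under $\Psi_a\to e^{i\alpha}\Psi_a$ and $\Psi_m\to e^{2i\alpha}\Psi_m$, where $\Psi_a$ and $\Psi_m$ are the atomic and molecular fields. The molecular superfluid (MSF), in which only the molecules condense, leaves the element $\alpha=\pi$ unbroken. The atomic superfluid (ASF) breaks this Z$_2$ symmetry as well. The transition between them thus has an Ising order parameter $\phi$.

In this paper we determine the phase diagram near that transition. The difficulty is that $\phi^2$ couples to the sound mode of the molecular condensate. Frey and Balents met the same coupling at the supersolid transition.\cite{FB} Near three dimensions they found a runaway renormalization group (RG) flow, the usual sign of a fluctuation-induced first-order transition.\cite{CW,HLM} Lee and Lee extended the flow to finite temperature for the Feshbach gas.\cite{LL} They argued that the transition is of first order at low temperature and of the three-dimensional Ising type at higher temperature, and inferred a tricritical point in between. They did not calculate the discontinuities, and they located the change of order only through a crossover estimate, with the sound velocity set to zero.

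The same flow governs a quantum Ising transition in a compressible solid,\cite{CCCL,SSP,SFGG} which is the quantum version of the Larkin-Pikin problem.\cite{LP} The most complete treatment, by Sarkar {\it et al.},\cite{SFGG} gives the zero-temperature equations for all velocities and follows the runaway to a scale where the sound velocity vanishes. One-loop potentials have also been used to find first-order transitions in spinor condensates\cite{U} and in other bosonic models.\cite{FC,LH} We know of no calculation of the free energy of the present model through the change from first to second order.

We provide such a calculation, and Fig.~\ref{fig} summarizes the outcome. Let $v$ be the ratio of the sound velocity to the velocity of the Ising mode, measured in the MSF at the transition. Let $\Delta$ be the gap of the ASF at the zero-temperature transition. In three dimensions and at weak coupling there is exactly one tricritical point, at the temperature $T_t$ given by
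\begin{equation}
 \frac{T_t}{\Delta}=\frac{\sqrt{1-b^2}}{8\pi}
 \exp\left[\gamma+\frac34+\frac{\artanh b-b}{b^3}\right],
 \label{main}
\end{equation}
where $b=|1-v|/(1+v)$ and $\gamma$ is Euler's constant. Neither the coupling constants nor the cutoff appear in this relation. We also obtain the whole first-order line, the jump of the order parameter, the collective modes on both sides, and the analogue of Eq.~(\ref{main}) in two dimensions.

Two points in the earlier picture have to be revised. The sound velocity does not flow to zero, because the first-order transition intervenes. Also, the transition does not become continuous when $T$ reaches the gap of the MSF, as the crossover estimate of Ref.~\onlinecite{LL} suggests. It stays of first order up to a parametrically higher temperature.

\begin{figure}
\setlength{\unitlength}{1mm}
\begin{picture}(70,48)
 \put(8,6){\vector(1,0){58}}\put(8,6){\vector(0,1){40}}
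 \put(64,1){$r$}\put(3,44){$T$}\put(2,26){$T_t$}\put(7,27){\line(1,0){2}}
 \qbezier[30](36,27)(47,34)(62,41)
 \thicklines\qbezier(20,6)(20,17)(36,27)
 \put(36,27){\circle*{1.6}}\put(17,34){ASF}\put(46,15){MSF}
\end{picture}
\caption{Sketch of the phase diagram at fixed chemical potential. The parameter $r$ measures the detuning. The solid line is of first order, the dotted line is of second order, and the dot is the tricritical point.}
\label{fig}
\end{figure}

Section~\ref{rg} sets up the effective theory and shows where its RG flow ends. We derive the equation of state in Sec.~\ref{eos} and the phase diagram in Sec.~\ref{pd}. Section~\ref{modes} treats the collective modes, and Sec.~\ref{con} states our conclusions. The main text uses controlled perturbation theory. The Appendix proves a limit theorem which does not rely on it.

\section{Effective theory and renormalization group flow}
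\label{rg}
\subsection{Effective Lagrangian}

We work at fixed chemical potential, with $\hbar=k_B=1$ and with the velocity of the Ising mode as the unit of velocity. The low-energy theory is\cite{FB,LL}
\begin{align}
 \mathcal L={}&\frac12\left[(\partial_\tau\phi)^2+(\bm\nabla\phi)^2\right]
 +\frac r2\phi^2+\frac{u}{4!}\phi^4\nonumber\\
 &+\frac12\left[\frac{(\partial_\tau\theta)^2}{v^2}+(\bm\nabla\theta)^2\right]
 +i\lambda\,\partial_\tau\theta\,\phi^2 ,\label{lag}
\end{align}
where $\theta$ is the rescaled phase of the molecular condensate and $r$ is linear in the detuning. The parameters are expressed through those of the gas in Ref.~\onlinecite{LL}. We assume $u>0$, so that mean-field theory predicts a continuous transition, and $\lambda\neq0$.

The Gaussian integral over $\theta$ adds $(g/8)(\phi^2,W\phi^2)$ to the action of $\phi$. Here $(\cdot,\cdot)$ is the scalar product over space and time, and
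\begin{equation}
 g=4\lambda^2v^2,\qquad W(q)=\frac{\omega^2}{\omega^2+v^2k^2},
 \label{W}
\end{equation}
with $q=(\omega,\bm k)$ and $W=0$ at $\omega=0$. Until Sec.~\ref{twod} space has three dimensions, and we write
\[
 U=\frac{u}{2\pi^2},\qquad K=\frac{g}{8\pi^2},\qquad p=\frac1{1+v}.
\]

\subsection{One-loop equations}

Consider uniform backgrounds $\phi$ and $\partial_\tau\theta$, and eliminate a shell of $q$ with logarithmic width $dl$. The second-order term of the fluctuation determinant is
\begin{equation}
 -\frac{dl}{32\pi^2}\left\langle\left[r+2i\lambda\partial_\tau\theta
 +\left(\frac u2+gW\right)\phi^2\right]^2\right\rangle .
 \label{shell}
\end{equation}
The average over directions has the measure $(4/\pi)t^2dt/(1+t^2)^2$, where $t=k/|\omega|$. It gives
\[
 \langle W\rangle=p^2,\quad\langle W^2\rangle=p^3,\quad
 \left\langle W\Big(\frac{4\omega^2}{q^2}-1\Big)\right\rangle=2vp^3 .
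\]
Equation~(\ref{shell}) renormalizes $u$, $\lambda$, and $v^{-2}$. In addition, the self-energy $g\int_qW(q)/(q+Q)^2$ contains the term $2Kvp^3(Q_0^2-\bm Q^2/3)\,dl$. This lowers the logarithm of the Ising velocity by $\frac43Kvp^3dl$. It leaves unchanged the combination $Z_\tau^{1/2}Z_x^{3/2}$ of gradient coefficients that normalizes $U$ and $K$. Collecting the terms, we have
\begin{align}
 \frac{dU}{dl}&=-\frac38\left(U^2+16p^2UK+64p^3K^2\right),\nonumber\\
 \frac{dK}{dl}&=-\frac K4\left(U+8p^2K+2K\right),\label{flow}\\
 \frac{d\ln v}{dl}&=-\frac K4+\frac43Kvp^3 .\nonumber
\end{align}
These equations are known. They are Eqs.~(28)--(30) of Ref.~\onlinecite{SFGG} for one component, with $\tilde u=\pi^2(U+12K)/12$ and $\tilde\lambda^2=\pi^2K$.

\subsection{End point of the flow}

We now show that every trajectory reaches $U=0$ with nonzero $K$ and $v$. In terms of $w=U/K$ and $dz=K\,dl$, Eq.~(\ref{flow}) gives
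\begin{equation}
 \frac{dw}{dz}=\frac w8(4-w)-4p^2w-24p^3 .\label{wflow}
\end{equation}
Since $vp^3\le4/27$, we also have
\[
 -\frac14\le\frac{d\ln v}{dz}\le-\frac{17}{324}.
\]
Denote initial values by the subscript $0$. While $w$ is positive it cannot exceed $\max(w_0,4)$. Unless $w$ vanishes earlier, $v\le1$ holds after a finite interval of $z$. From then on $p\ge1/2$ and $dw/dz\le-w^2/8-3$. Hence $w$ vanishes within a further interval $4\pi/\sqrt{24}$, during which $\ln v$ falls by at most $\pi/\sqrt{24}<\ln2$. The derivative $d\ln K/dz=-(w+8p^2+2)/4$ is negative and bounded throughout.

It follows that $U$ crosses zero, with nonzero slope, at a finite value $l_*=\int dz/K$, and that
\begin{equation}
 \tfrac12\min(v_0,1)<v_*<v_0 .\label{vlow}
\end{equation}
The couplings stay small up to this point. At fixed $w_0$ and $v_0$ we have $l_*\propto1/K_0$, and higher loops change $l_*$ by a term of order one.

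If $w_0\ge4$, then $v_*$ is also bounded above independently of $v_0$. On the curve $w=4-64p^2$ with $p\le1/4$, Eq.~(\ref{wflow}) gives $dw/dz=4p^2w-24p^3\ge-6p^2$, while
\[
 \frac{dp}{dz}=\frac{p(1-p)}4\left[1-\frac{16}3p^2(1-p)\right]\ge\frac{9p}{64}.
\]
Thus $d(w+64p^2)/dz\ge12p^2>0$ on this curve, and the trajectory stays above it. Consequently
\begin{equation}
 v_*<3\qquad\text{for }U_0\ge4K_0 .\label{vup}
\end{equation}

\section{Equation of state}
\label{eos}
\subsection{Expansion about the end point}

Following Rudnick's treatment of runaway flows,\cite{R} we calculate the free energy with the couplings renormalized at the scale $\Lambda_*=\Lambda e^{-l_*}$, where $\Lambda$ is the cutoff. We drop the asterisk on $K$ and $v$. At this scale $u=O(g^2)$, and irrelevant operators in the bare action are suppressed by powers of $e^{-l_*}$.

The natural variable for a uniform order parameter is
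\[
 s=g\phi^2 .
\]
We shall find the transition at $s\sim\Lambda_*^2$ and $r\sim g\Lambda_*^2$, with $T$ at most of order $\Lambda_*$. A fluctuation $\chi$ about this background has the inverse propagator $q^2+sW+m^2$, with $m^2=O(g\Lambda_*^2)$. Its leading vertices are $\frac12\sqrt{gs}\,(\chi,W\chi^2)$ and $\frac g8(\chi^2,W\chi^2)$. The tree and one-loop terms are then both of order $\Lambda_*^4$, and each further loop costs a factor $g$. To leading order the free energy density is the minimum over $s\ge0$ of
\begin{align}
 V(s)&=\frac{rs}{2g}+\frac{us^2}{24g^2}+V_1(s),\label{V}\\
 V_1(s)&=\frac T2\sum_n\int\frac{d^3k}{(2\pi)^3}\ln\left[1+\frac{sW}{q^2}\right],\nonumber
\end{align}
where $\omega=\omega_n=2\pi nT$.

The static modes, which could spoil this counting, have $W=0$. They see only the curvature $m^2=d^2V/d\phi^2$ and contribute $Tm^3=O(g^{3/2}\Lambda_*^4)$. Their quartic coupling is $O(g^2T)$, so they become critical only for $m\lesssim g^2T$. In particular there is no term $T|\phi|^3$, of the kind that makes a superconducting transition first order at finite temperature.\cite{HLM}

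\subsection{Evaluation of the one-loop term}

The derivative $\partial_sV_1$ has the integrand $\omega^2/D$, where
\begin{align*}
 D&=(\omega^2+k^2)(\omega^2+v^2k^2)+s\omega^2\\
  &=v^2(k^2+a_+^2)(k^2+a_-^2),\qquad{\rm Re}\,a_\pm>0 .
\end{align*}
The momentum integral of $v^2/D$ is $1/[4\pi(a_++a_-)]$. The sum and product of $a_\pm^2$ give $a_++a_-=|\omega|R(s/\omega^2)/(vp)$, where
\begin{equation}
 R^2(x)=1+\frac\kappa2\left(\sqrt{1+x}-1\right),\qquad\kappa=\frac{4v}{(1+v)^2}.
 \label{R}
\end{equation}
Note that $\kappa=1-b^2$. We obtain
\begin{equation}
 \partial_sV_1(s)-\partial_sV_1(0)
 =-\frac{p^3T}{8\pi}\sum_{n\ge1}\omega_n\Phi(s/\omega_n^2),\label{dV1}
\end{equation}
with
\begin{equation}
 \Phi(x)=\frac8\kappa\left(1-\frac1R\right),\qquad
 \Phi'(x)=\frac1{R^3\sqrt{1+x}} .\label{Phi}
\end{equation}
The function $\Phi$ is bounded and strictly concave, with $\Phi(0)=0$ and $\Phi'(0)=1$.

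For the term at $s=0$ we use
\[
 \frac W{q^2}=\frac1{1-v^2}\left[\frac1{\omega^2+k^2}-\frac{v^2}{\omega^2+v^2k^2}\right].
\]
The propagator $1/(\omega^2+v^2k^2)$ has the thermal part $T^2/(12v^3)$, so the thermal part of $\partial_sV_1(0)$ is $-pT^2/(24v)$. The remaining part is absorbed in $r$, which is from now on the squared gap of the MSF at $T=0$.

The sum in Eq.~(\ref{dV1}) diverges logarithmically. We cut it off at $\omega_n=\Omega$ and use $\sum2\pi T/\omega_n=\ln(\Omega e^\gamma/2\pi T)$. We then trade the corresponding value of $u$ for a temperature $T_t$, defined by
\[
 \frac{U}{24p^3K^2}=\ln\frac{\Omega e^\gamma}{2\pi T_t}.
\]
By Eq.~(\ref{flow}), $T_t$ does not depend on $\Omega$, and $\ln(\Lambda/T_t)=l_*+O(1)$. The equation of state becomes
\begin{equation}
 \frac{16\pi^2}{p^3}\,\partial_sV=\rho-\frac{8\pi^2T^2}{3\kappa}+H(s,T),
 \label{state}
\end{equation}
where $\rho=r/(p^3K)$ and
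\begin{equation}
 H=s\ln\frac T{T_t}+2\pi T\sum_{n\ge1}\left[\frac s{\omega_n}
 -\omega_n\Phi\Big(\frac s{\omega_n^2}\Big)\right].\label{H}
\end{equation}
In units of $T_t$, the right-hand side of Eq.~(\ref{state}) contains the single parameter $\kappa\in(0,1]$.

\section{Phase diagram}
\label{pd}
\subsection{Order of the transition}

Put $\tilde\rho=\rho-8\pi^2T^2/(3\kappa)$ and $\bar H=s^{-1}\int_0^sH\,ds'$. Then
\[
 V(s)-V(0)=\frac{p^3s}{16\pi^2}\left[\tilde\rho+\bar H(s,T)\right].
\]
Because $\Phi$ is concave, $H$ and $\bar H$ are strictly convex in $s$. Both vanish at $s=0$, where $\partial_sH=\ln(T/T_t)$. Both grow faster than $s$, since the $n$th term of $H/s$ increases to $1/n$.

For $T\ge T_t$, $H$ is increasing and $V$ is convex. The minimum leaves $s=0$ continuously at
\begin{equation}
 \rho_c(T)=\frac{8\pi^2T^2}{3\kappa}.\label{second}
\end{equation}
Above $T_t$ the static modes form a three-dimensional $\phi^4$ theory with a positive coupling, which gives the Ising behavior found in Ref.~\onlinecite{LL}. Equation~(\ref{second}) requires $K\ln(T/T_t)\ll1$. At still higher temperatures the static coupling is the running $U$ at the scale $T$, which is positive.

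For $T<T_t$, $\bar H$ has a unique negative minimum at some $s_c>0$. The order parameter jumps from zero to $\sqrt{s_c/g}$ at
\begin{equation}
 \rho_c(T)=\frac{8\pi^2T^2}{3\kappa}-\min_s\bar H(s,T).\label{first}
\end{equation}
For $\rho<\rho_c$ the minimum of $V$ is the largest root of $H=-\tilde\rho$, which is simple and varies smoothly. There is thus no further transition inside the ASF and no critical end point. The two lines meet at a single tricritical point, $T=T_t$. The removal of a soft-mode logarithm by temperature also produces the tricritical point of itinerant ferromagnets.\cite{BKV}

The expansion $\Phi=x-(4+3\kappa)x^2/16+\cdots$ gives the jump just below $T_t$:
\begin{equation}
 s_c=\frac{48\pi^2T_t^2}{(4+3\kappa)\zeta(3)}\left(1-\frac T{T_t}\right).
\end{equation}

\subsection{Zero temperature and the universal ratio}

As $T\to0$ the sum in Eq.~(\ref{H}) becomes an integral, and
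\[
 H(s,0)=s\ln\frac{\Omega e^\gamma}{2\pi T_t}
 -\frac s2\int_\epsilon^\infty\frac{\Phi\,dx}{x^2},
 \qquad\epsilon=\frac s{\Omega^2}\to0 .
\]
We integrate by parts and take $R$ as the variable. Equation~(\ref{R}) gives $x=4(R^2-1)(R^2-b^2)/\kappa^2$, and the lower limit is $R_\epsilon^2=1+\kappa\epsilon/4$. Therefore
\begin{align*}
 \int_\epsilon^\infty\frac{\Phi\,dx}{x^2}
 &=1+\int_{R_\epsilon}^\infty\frac{2\kappa\,dR}{R^2(R^2-1)(R^2-b^2)}\\
 &=\ln\frac{16}{\kappa\epsilon}-1-\frac{2(\artanh b-b)}{b^3}.
\end{align*}
In the last step we split the integrand as
\[
 \frac2{R^2-1}-\frac2{b^2(R^2-b^2)}+\frac{2\kappa}{b^2R^2}.
\]
The cutoff cancels, and we are left with
\begin{equation}
 H=\frac s2\left(\ln\frac s{\Delta^2}-\frac12\right),\quad
 \bar H=\frac s4\left(\ln\frac s{\Delta^2}-1\right),\label{H0}
\end{equation}
where $\Delta$ is the constant related to $T_t$ by Eq.~(\ref{main}). The minimum of $\bar H$ gives
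\begin{equation}
 s_c(0)=\Delta^2,\qquad\rho_c(0)=\Delta^2/4 .\label{T0}
\end{equation}
We show in Sec.~\ref{modes} that $\sqrt s$ is the gap of the ASF. This identifies $\Delta$ and establishes Eq.~(\ref{main}).

The ratio is invariant under $v\to1/v$. It decreases with $b$, as its series form shows:
\[
 \frac{T_t}\Delta=\frac{e^{\gamma+13/12}}{8\pi}
 \exp\left[-\sum_{j\ge1}\frac{3b^{2j}}{2j(2j+3)}\right].
\]
Hence, for every $v$,
\begin{equation}
 0.1104\approx\frac{e^{\gamma-1/4}}{4\pi}<\frac{T_t}\Delta
 \le\frac{e^{\gamma+13/12}}{8\pi}\approx0.2094 .
\end{equation}
If the bare parameters satisfy $U_0\ge4K_0$ and $v_0\ge2/3$, Eqs.~(\ref{vlow}) and (\ref{vup}) give $b<1/2$. In this whole region $0.192<T_t/\Delta<0.210$.

\subsection{Ordering by heating}

The term $V_1$ is the free energy of two branches of oscillators, whose frequencies are the zeros of $D$ at real frequency. They obey
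\begin{equation}
 \omega_+\omega_-=vk^2,\qquad\omega_+^2+\omega_-^2=(1+v^2)k^2+s .
 \label{branches}
\end{equation}
We may thus write $\omega_\pm=\sqrt v\,k\,e^{\pm y}$, with $y$ increasing in $s$. The entropy $S$ of an oscillator satisfies $\omega\,\partial S/\partial\omega=-C(\omega)$, and its heat capacity $C$ decreases with $\omega$. It follows that
\[
 \partial_y\left[S(\omega_+)+S(\omega_-)\right]=C(\omega_-)-C(\omega_+)>0 .
\]
The ordered phase therefore has the larger entropy, at every $T$, $k$, and $v$. If $\delta S$ is the difference per unit volume, the Clausius-Clapeyron relation reads
\[
 \frac{d\rho_c}{dT}=\frac{16\pi^2\,\delta S}{p^3s_c}>0
\]
along the entire first-order line. Equation~(\ref{second}) has the same sign of slope. At fixed chemical potential, an MSF near the transition acquires an atomic condensate when it is heated.

At low temperature the effect comes from the lower branch of the ASF, $\omega_-\approx vk^2/\Delta$. Its thermal free energy is $-\zeta(5/2)T(T\Delta/4\pi v)^{3/2}$, which dominates the $T^4$ terms of the MSF. For $K\Delta\ll T\ll\kappa\Delta$ we find
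\begin{equation}
 \rho_c(T)=\frac{\Delta^2}4\left[1+\frac{64\sqrt\pi\,\zeta(5/2)}{\kappa^{3/2}}
 \left(\frac T\Delta\right)^{5/2}\right].
\end{equation}

\subsection{Two dimensions}
\label{twod}

In two dimensions $u$ and $g$ are energies, and the loop parameter of Eq.~(\ref{V}) is $g/\Delta$. We shall find $\Delta\sim g^2/u$. For the theory (\ref{lag}) the calculation is therefore controlled, without any RG flow, when $g^2/\Lambda\ll u\ll g$.

The second derivative of the potential is
\[
 \partial_s^2V=\frac u{12g^2}-\frac T2\sum_{n\ne0}\int\frac{d^2k}{(2\pi)^2}
 \frac{W^2}{(q^2+sW)^2}.
\]
It increases with $s$ to a positive limit, so the convexity argument applies again. The transition is of first order precisely when $\partial_s^2V(0)<0$. Using $\sum_{n\ne0}\omega_n^{-2}=1/(12T^2)$, we get $\partial_s^2V(0)=u/(12g^2)-J/(96\pi T)$, where
\[
 J=\int_0^\infty\frac{dx}{(1+x)^2(1+v^2x)^2}=\frac{1-v^4+4v^2\ln v}{(1-v^2)^3}.
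\]
There is again one tricritical point, at $T_t=Jg^2/(8\pi u)$.

At $T=0$ the radial integral gives $V_1=-s^{3/2}\langle W^{3/2}\rangle/(12\pi)$, apart from a shift of $r$. The average is now over the two-sphere:
\[
 \langle W^{3/2}\rangle=\int_0^1\frac{x^3dx}{[v^2+(1-v^2)x^2]^{3/2}}=p^2 .
\]
Minimizing $V/s$ locates the transition at $\Delta=\sqrt{s_c}=p^2g^2/(\pi u)$. With $\eta=\ln v$, the ratio is
\begin{equation}
 \frac{T_t}\Delta=\frac J{8p^2}=\frac18\,
 \frac{\sinh2\eta-2\eta}{\sinh2\eta-2\sinh\eta}.\label{main2}
\end{equation}
The Taylor coefficients of the numerator and denominator are in the ratio $2^n/(2^n-2)$, with $n=3,5,\dots$. Hence $1/8<T_t/\Delta\le1/6$.

\section{Collective modes at the transition}
\label{modes}

We return to three dimensions and set $T=0$. With the curvature $m^2=d^2V/d\phi^2$ restored, the spectrum is given by
\begin{equation}
 (\omega^2-k^2-m^2)(\omega^2-v^2k^2)=s\omega^2 .\label{spec}
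\end{equation}
In the MSF we have $s=0$ and $m^2=r$. By Eq.~(\ref{T0}), its gap at the transition is
\begin{equation}
 \Delta_M=\tfrac12\sqrt{p^3K}\,\Delta .\label{DM}
\end{equation}
Thus $T_t/\Delta_M\propto K^{-1/2}$ diverges at weak coupling. Most of the first-order line lies at temperatures far above the gap of the MSF.

In the ASF, Eqs.~(\ref{state}) and (\ref{H0}) give
\[
 m^2=4gs\,\partial_s^2V=2p^3Ks\,\partial_sH=2\Delta_M^2 .
\]
Since $m\ll\Delta$, the upper branch of Eq.~(\ref{spec}) has the gap $\sqrt s=\Delta$, as claimed. The lower branch is quadratic for $m\ll k\ll\Delta$. For $k\ll m$ it is linear, with the velocity $v_A=vm/\Delta$. We arrive at a second relation free of parameters,
\begin{equation}
 \frac{v_A}{v}=\sqrt2\,\frac{\Delta_M}{\Delta}.\label{vA}
\end{equation}
On entering the ASF, the gap rises and the sound velocity falls by factors of order $K^{-1/2}$. These large jumps are a signature of the fluctuation-induced transition, and Eq.~(\ref{DM}) allows $K$ to be read off from the two gaps.

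\section{Conclusion}
\label{con}

We have obtained the weak-coupling equation of state near the MSF-ASF transition for an arbitrary velocity ratio. It yields a first-order line, a single tricritical point, and a second-order line, all fixed by one energy scale and by $v$. The tricritical temperature follows from zero-temperature spectroscopy through Eq.~(\ref{main}) or Eq.~(\ref{main2}). The ordered phase is stabilized by entropy, because its sound mode is soft. At fixed total density the first-order line opens into a region of coexistence, with the same $T_t$.

The results have some limits. In three dimensions they hold up to corrections that vanish with $K$. The overall scale $\Lambda e^{-l_*}$ is determined only up to a factor of order one, which cancels in the ratios. This scale is exponentially small unless the bare $u$ is tuned close to zero, which is therefore the regime most favorable for experiments. In two dimensions we have not treated $u\gg g$, and we say nothing about the strong-coupling fixed point proposed in Ref.~\onlinecite{FB}.

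\appendix
\section{Weak-coupling limit of the exact free energy}

Here we derive Eq.~(\ref{V}) without expanding in diagrams or assuming a uniform state. Take a periodic lattice with $d\ge2$ space dimensions of side $M$ and $N$ time slices. Let $M\to\infty$ through powers of two, with either $N=1/T$ fixed or $N=M$. The action is
\[
 I=\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_xP(g\phi_x^2)
 +\frac g8(\phi^2,W\phi^2),
\]
where $P(s)=c_1s+c_2s^2$ with $c_2>0$. The kernel $W$ is Eq.~(\ref{W}) with $q_\mu$ replaced by $\hat q_\mu=2\sin(q_\mu/2)$. Let $f$ be any limit of the free energy per site, for the measure $\prod d\phi_x/\sqrt{2\pi}$. We prove that, at fixed $c_1$, $c_2$, $v$, and $T\ge0$,
\begin{equation}
 \lim_{g\to0}f=\min_{s\ge0}\left[P(s)+\frac12\int_q\ln(\hat q^2+sW)\right],
 \label{thm}
\end{equation}
where $\int_q$ is the average over the Brillouin zone, with discrete frequencies if $T>0$.

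{\it Upper bound.} Apply the Gibbs-Bogoliubov inequality to the Gaussian measure with mean $\sqrt{s/g}$ and inverse covariance $\hat q^2+sW+g^{1/3}$. The fluctuation $\chi$ has $\langle\chi_x^2\rangle\le g^{-1/3}$. Since $0\le W\le1$ and $W$ annihilates constants,
\[
 f\le P(s)+\frac12\int_q\ln(\hat q^2+sW+g^{1/3})+O(g^{1/3}).
\]
Letting $g\to0$ gives one half of Eq.~(\ref{thm}).

{\it Lower bound.} We use a division into blocks, as Lebowitz and Penrose did for Kac potentials.\cite{LPe} Let $L$ be the power of two nearest to $\ln(1/g)$. The blocks $B$ have side $L$ in space. In time they fill the whole circle if $T>0$ and have side $L$ otherwise. Each contains $n$ sites, with $L^2\le n=O(L^{d+1})$. For a real field $\theta$ on the time links,
\[
 (h,Wh)=\max_\theta\left[2(h,\partial_\tau\theta)-\|\partial_\tau\theta\|^2
 -v^2\|\bm\nabla\theta\|^2\right].
\]
Require $\theta$ to vanish on the links joining two blocks and in the outer spatial layer of each block. This gives $W\ge\bigoplus_BW_B$, where $0\le W_B\le1$ and $W_B$ annihilates constants. We also drop the gradient terms between blocks, which leaves the Neumann Laplacian $A_B$ in each. Then $f\ge-n^{-1}\ln Z_B$, where $Z_B$ is the partition function of one block.

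Write $\phi=\pm\sqrt{s/g}+\chi$ in $B$, with $\sum_x\chi_x=0$. Convexity of $P$ gives
\[
 \frac1n\sum_xP(g\phi_x^2)\ge P(s)+c_1e+c_2e^2,\qquad e=\frac{g\|\chi\|^2}n ,
\]
and $(\chi,A_B\chi)\ge cL^{-2}\|\chi\|^2$ with a constant $c>0$. Dropping $W_B$, we see that the region $\|\chi\|^2>L^{d+4}$ contributes at most
\[
 g^{-1/2}\exp\left[-\tfrac c4L^{d+2}+O(n\ln L)\right]
\]
to $Z_B$. This is smaller than $e^{-Cn}$ for every $C$ as $g\to0$. In the remaining region we use
\[
 \frac g8(\phi^2,W_B\phi^2)\ge\frac s2(\chi,W_B\chi)-\frac12\sqrt{gs}\,\|\chi\|^3 .
\]
Since $g$ is exponentially small in $L$, the last term and the term $nc_1e$ together are $o(1)(1+\sqrt s)$. The integral over $\chi$ is now bounded by a Gaussian one. Up to the negligible part above,
\begin{equation}
 Z_B\le\sqrt{\frac{2n}{\pi g}}\int_0^\infty d\sqrt s\;
 \frac{e^{-nP(s)+o(1)(1+\sqrt s)}}{\sqrt{\det{}'(A_B+sW_B)}},\label{ZB}
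\end{equation}
where the prime omits the constant mode.

It remains to evaluate the determinant. The operator $A_B+sW_B$ differs from $\hat q^2+sW$ on a periodic block by a matrix of rank $O(n/L)$. Indeed, only $O(n/L)$ bonds were removed, and $(h,Wh)$ is the squared projection of $(h,0)$ on the space of vectors $(\partial_\tau\theta,v\bm\nabla\theta)$, whose dimension we reduced by $O(n/L)$. For bounded $s$, the nonzero eigenvalues of both operators lie between a multiple of $L^{-2}$ and a constant. By interlacing, their values of $n^{-1}\ln\det'$ differ by $O(L^{-1}\ln L)$. The periodic value is a Riemann sum for $\int_q\ln(\hat q^2+sW)$. It is monotone in $s$, so it converges uniformly on bounded intervals. Large $s$ is negligible in Eq.~(\ref{ZB}), because $\det'(A_B+sW_B)\ge\det'A_B$ and $P$ grows quadratically. Finally, $n^{-1}\ln(n/g)\to0$. This gives the other half of Eq.~(\ref{thm}).

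The function $f$ is concave in $c_1$, with derivative $g\langle\phi^2\rangle$. Hence $g\langle\phi^2\rangle$ converges to the minimizing $s$ wherever that is unique, and its limit has the predicted jump. For $d\le3$ the third derivative of the potential is ultraviolet convergent. When $\Delta$ and $T$ are small in lattice units, Eq.~(\ref{thm}) therefore reduces to Eq.~(\ref{V}) after a redefinition of $r$ and $u$.

This proof covers bare couplings $u=O(g^2)$. Larger values are brought to that form by the perturbative flow of Sec.~\ref{rg}. The statement concerns the limit $g\to0$, and it is not by itself a proof of a strict discontinuity at fixed $g$.

\end{document}
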